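\documentclass[11pt, oneside]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

\title[Moderate Deviations in Random Environments]{Quenched Moderate Deviations for Multiscale Diffusions in Random Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
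For Markov processes in a stationary random environment in dimension $d\ge2$, we prove that homogenization implies the quenched moderate deviations principle (MDP) in path space, at every scale between the central limit theorem and large deviations. The mixing coefficient of the environment need only decay like a large enough negative power of the logarithm of the distance. We assume no reversibility, ellipticity or rate of homogenization. The result covers rough random potentials and the walk on a supercritical percolation cluster, and it identifies the quenched large deviations rate function to second order at the origin. Logarithmic mixing is the borderline: we construct a smooth, uniformly elliptic medium with a smaller power of the logarithm in which the conclusion fails. We also prove a quenched MDP for fully coupled slow-fast diffusions in media with a finite range of dependence.
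\end{abstract}

\maketitle

\section{Introduction}

This paper asks when the homogenized coefficients of a multiscale diffusion in a random medium also govern its rare events. The basic model is
\begin{align}
dX^\eps_t&=\Big[\frac\eps\delta b+c\Big](X^\eps_t,Y^\eps_t)\,dt+\sqrt\eps\,\sigma(X^\eps_t,Y^\eps_t)\,dW_t,\label{E:system}\\
dY^\eps_t&=\frac1\delta\Big[\frac\eps\delta f+g\Big](X^\eps_t,Y^\eps_t)\,dt+\frac{\sqrt\eps}\delta\big[\tau_1(X^\eps_t,Y^\eps_t)\,dW_t+\tau_2(X^\eps_t,Y^\eps_t)\,dB_t\big],\notag
\end{align}
where $\eps,\delta\ll1$ and the coefficients are stationary random fields in the fast variable $y\in\R^d$. Regime 1 is the case $\eps/\delta\to\infty$, and Regime 2 the case of a finite positive limit. Moderate deviations concern $(X^\eps-\bar X)/(\sqrt\eps h)$, where $\bar X$ is the limit of $X^\eps$ and $1\ll h\ll\eps^{-1/2}$. A statement is \emph{quenched} if it holds in almost every realization of the medium.

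The main difficulty is already present when the slow motion is the fast motion seen from far away: $X^\eps_s=\delta Y_{ts}$, where $t=\eps/\delta^2$ and $Y$ is a diffusion in the medium. If $Y$ homogenizes to a Brownian motion with covariance $q$, the question is whether
\begin{equation}\label{E:question}
P^\omega(Y_t\approx x)=\exp\Big\{-(1+o(1))\frac{x^\T q^{-1}x}{2t}\Big\}\qquad\text{whenever }\sqrt t\ll|x|\ll t .
\end{equation}
A path that achieves this deviation averages the medium only over distances of order $t/|x|$, which may diverge arbitrarily slowly. The medium is atypical at that scale in many places, and the conditioned path can seek those places out.

When the fast motion is periodic or strongly recurrent, the theory is well developed. Large deviations are treated in \cite{B91,FS99,DS12} and periodic heat kernels in \cite{N97}. Following \cite{G03}, Morse and Spiliopoulos \cite{MS17} proved the MDP for \eqref{E:system} in both regimes, and they based importance sampling schemes on it in \cite{MS20}. Their argument needs an invariant probability measure for the fast motion on $\R^d$, which does not exist in a stationary medium.

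In random media, the two ends of the range in \eqref{E:question} have been studied at length. Quenched invariance principles are proved in \cite{PV82,O83,SZ06,BB07,CCK15}, among others. Quenched large deviations at $|x|\asymp t$ are proved in \cite{KRV06,M12,BMO18}, with rate functions given by subadditive limits or infinite-dimensional variational problems. In between, \cite{CL10} treats a one-dimensional model for part of the range. Quantitative local limit theorems \cite{AKM19,DG21} for reversible models with short-range dependence give \eqref{E:question} when $|x|^2\le ct\log t$. A quenched large deviations principle for \eqref{E:system} in Regime 1 is stated in \cite{S15} for ergodic media; see Remark \ref{R:S15}. To our knowledge, \eqref{E:question} was not known in its full range for $d\ge2$, even for uniformly elliptic media with a finite range of dependence.

We make three contributions. First, Theorem \ref{T:main} proves the path space form of \eqref{E:question} in the whole range, for every local Markov process that homogenizes in a logarithmically mixing medium. This ties the large deviations rate function to the effective diffusivity (Corollary \ref{C:rate}). Second, Theorem \ref{T:counter} shows that ergodicity is not enough, and that the borderline mixing rate is a power of the logarithm. Third, Theorem \ref{T:slowfast} gives the quenched MDP for the fully coupled system in Regime 1.

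The proof of Theorem \ref{T:main} uses no corrector and no estimate on the process in the atypical regions. We sort these regions into islands of increasing size, as in \cite{DuRS12}; see \cite{AP96,DRS14} for related schemes in percolation. We then build a map, with Lipschitz constant close to one, that collapses each island to a point. Motion inside an island is invisible through this map, which gives the upper bound. For the lower bound the process goes around the islands. Coarse graining at the scale set by a small tilt was used for weak random potentials in \cite{KMZ11}, and our counterexample borrows the idea of highways from \cite{HM95}.

Section 2 states the conditions and results, and Section 3 gives examples. Section 4 describes the geometry of the atypical regions. Sections 5, 6 and 7 prove the three theorems. The analytic estimates are in the Appendix.

\section{Notation, Conditions, and Main Results}

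\subsection{Notation, Conditions, and Preliminaries}

Throughout, $d\ge2$, $B(x,R)$ is an open ball, and $\|\cdot\|$ is the supremum norm. The medium is a point $\omega$ of a complete probability space $(\Omega,\F,\p)$. For open $U\subset\R^d$, the complete $\sigma$-field $\F(U)$ describes the medium in $U$ and increases with $U$. For each $\omega$ we are given a nonempty closed set $\Y_\omega\subset\R^d$ and a non-explosive c\`adl\`ag strong Markov process $Y$ on $\Y_\omega$, with laws $P^\omega_y$ and expectations $E^\omega_y$.

\begin{condition}\label{C:local}
There is $J<\infty$ such that the following hold.
\begin{enumerate}[(i)]
\item The jumps of $Y$ have size at most $J$.
\item Let $U$ be bounded and open, with $J$-neighborhood $U^J$. The indicator of $y\in\Y_\omega\cap U$, and the law under $P^\omega_y$ of $Y$ stopped on leaving $U$, are $\mathrm{Borel}\otimes\F(U^J)$-measurable in $(y,\omega)$.
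\item The law of $(\Y_\omega,(P_y^\omega)_y)$ is invariant under translations by a lattice of full rank.
\end{enumerate}
\end{condition}

\begin{condition}\label{C:hom}
There is a deterministic positive definite matrix $q$ with the following property for almost every $\omega$. If $L\to\infty$ through the integers and $y_L\in\Y_\omega$ satisfies $|y_L|=O(L)$, then the law of $s\mapsto L^{-1}(Y_{L^2s}-y_L)$ under $P^\omega_{y_L}$ converges to that of Brownian motion with covariance $q$.
\end{condition}

For a constant $\Lambda\ge3$, define the mixing coefficient
\[
\alpha(R)=\sup|\p(A\cap A')-\p(A)\p(A')|,
\]
where the supremum is over $|x-x'|\ge\Lambda R$, $A\in\F(B(x,R))$ and $A'\in\F(B(x',R))$.

\begin{condition}\label{C:mix}
For some $\Lambda$, $C$ and $\beta>4d$, we have $\alpha(R)\le C(\log R)^{-\beta}$ for all $R\ge2$.
\end{condition}

For the slow-fast system it is convenient to use one equation. Let $N\ge d$, let $\Pi\colon\R^N\to\R^d$ be the projection on the last $d$ coordinates, put $\D=\Pi^\T\nabla_y$, and consider
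\begin{equation}\label{E:Z}
dZ^\eps_t=\Big[\frac\eps\delta\mathsf b+\mathsf c\Big]\Big(Z^\eps_t,\frac{\Pi Z^\eps_t}\delta\Big)dt+\sqrt\eps\,\Sigma\Big(Z^\eps_t,\frac{\Pi Z^\eps_t}\delta\Big)dW_t,\qquad Z^\eps_0=z_0+O(\delta).
\end{equation}
System \eqref{E:system} is the case $Z^\eps=(X^\eps,\delta Y^\eps)$, $\mathsf b=(b,f)$, $\mathsf c=(c,g)$, $\Sigma=\left(\begin{smallmatrix}\sigma&0\\ \tau_1&\tau_2\end{smallmatrix}\right)$.

\begin{condition}\label{C:slow}
There are a scalar field $\rho(z,y,\omega)$ with $\E\rho=1$ and an $N\times N$ matrix field $A(z,y,\omega)$ such that the following hold.
\begin{enumerate}[(i)]
\item The fields $\rho,A,\mathsf c,\Sigma$ are smooth in $(z,y)$, and they and each of their derivatives have deterministic bounds. Both $\rho$ and $\Sigma\Sigma^\T$ are bounded below by a positive constant.
\item As functions of $y$, these fields are jointly stationary under $\R^d$ and have a finite range of dependence.
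\item $A+A^\T=2\rho\Sigma\Sigma^\T$ and $\mathsf b_k=\frac1{2\rho}\sum_i\D_iA_{ik}$.
\end{enumerate}
\end{condition}

Part (iii) makes $\rho$ the invariant density of the fast motion, and it plays the role of the centering condition of \cite{MS17}. For each $z$ and $k\le N$, the cell problem
\[
\D\cdot(AU_k)=0,\qquad U_k=e_k+\D\chi_k,
\]
has a unique solution $\D\chi_k$ that is stationary, square integrable and of mean zero \cite[Chapter 7]{JKO94}. Set
\begin{equation}\label{E:coeffs}
\bar\lambda_k(z)=\E[\rho\,\mathsf c\cdot U_k],\qquad q_{kl}(z)=\E[\rho\,U_k^\T\Sigma\Sigma^\T U_l]=\tfrac12\E[(AU_l)_k+(AU_k)_l].
\end{equation}
By the Lax--Milgram lemma, these functions are smooth with bounded derivatives. The matrix $q$ is uniformly positive definite because $\E U_k=e_k$. Let $\bar Z$ solve $d\bar Z_t=\bar\lambda(\bar Z_t)\,dt$ with $\bar Z_0=z_0$.

\subsection{Main Results}

We say that random paths $\eta$ on $[0,1]$ satisfy the MDP with speed $h^2$ and action functional $S$ if, for all measurable sets $\mathcal A$,
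\[
-\inf_{\mathcal A^\circ}S\le\liminf h^{-2}\log P(\eta\in\mathcal A)\le\limsup h^{-2}\log P(\eta\in\mathcal A)\le-\inf_{\bar{\mathcal A}}S.
\]
Interior and closure refer to $\|\cdot\|$. Our action functionals are infinite unless the path is absolutely continuous and starts at $0$.

\begin{theorem}\label{T:main}
Assume Conditions \ref{C:local}, \ref{C:hom} and \ref{C:mix}. For almost every $\omega$ and every $y_0\in\Y_\omega$, in the joint limit $h\to\infty$, $h/\sqrt t\to0$, the paths
\[
\eta_s=\frac{Y_{ts}-y_0}{h\sqrt t},\qquad s\in[0,1],
\]
satisfy under $P^\omega_{y_0}$ the MDP with speed $h^2$ and action functional
\[
S(\phi)=\frac12\int_0^1\dot\phi_s^\T q^{-1}\dot\phi_s\,ds .
\]
The exceptional set of $\omega$ does not depend on how the limit is taken.
\end{theorem}

\begin{corollary}\label{C:rate}
Under the same conditions, the following hold for almost every $\omega$.
\begin{enumerate}[(i)]
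\item If $Y_t/t$ satisfies under $P^\omega_{y_0}$ a large deviations principle with speed $t$ and a convex rate function $I$, then
\[
I(v)=\tfrac12v^\T q^{-1}v+o(|v|^2)\qquad\text{as }v\to0 .
\]
\item Suppose that $\Y_\omega=\R^d$ and that $Y$ has a transition density with
\begin{equation}\label{E:aronson}
C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\le p_t^\omega(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)} .
\end{equation}
Then $p^\omega_t(0,x)=t^{-d/2}\exp\{-(1+o(1))x^\T q^{-1}x/(2t)\}$ for $\sqrt t\ll|x|\ll t$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{T:counter}
Let $\beta\in(0,1)$. There is a stationary ergodic field $a\colon\R^d\to[1,2]$, with bounded derivatives of every order and with $\alpha(R)\le C(\log R)^{-\beta}$, that has the following properties. The diffusion with generator $\frac12\nabla\cdot(a\nabla)$ satisfies Conditions \ref{C:local} and \ref{C:hom} with $q\le\frac32I$. Yet almost surely, whenever $h/\sqrt t\to0$ and $\liminf\log h/\log t>0$,
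\[
\liminf h^{-2}\log P^\omega_0\big(Y_t\cdot e_1\ge h\sqrt t\big)\ge-\frac14>-\frac13\ge-\frac1{2q_{11}} .
\]
In particular, the conclusion of Theorem \ref{T:main} fails.
\end{theorem}

\begin{remark}\label{R:S15}
Take $b=f=\frac12\nabla a$, $\sigma=\tau_1=\sqrt a\,I$, $c=g=\tau_2=0$ and $\delta=\eps^2$ in \eqref{E:system}. Theorem \ref{T:counter}, with $t=\eps^{-3}$ and $h=\eps^{-1/2}$, shows that the large deviations of $X^\eps$ are not those of the homogenized equation. Hence \cite[Theorem 3.5]{S15} needs a hypothesis beyond ergodicity when $d\ge2$.
\end{remark}

\begin{theorem}\label{T:slowfast}
Assume Condition \ref{C:slow}. Let $h=h(\eps)\to\infty$ with $\sqrt\eps h\to0$, and let $\delta=\delta(\eps)\to0$ with
\begin{equation}\label{E:scales}
\frac{(\eps+\delta/\eps)\,|\log\delta|^4}{\sqrt\eps\,h}\to0 .
\end{equation}
Then, for almost every $\omega$, the paths $\eta^\eps=(Z^\eps-\bar Z)/(\sqrt\eps h)$ satisfy the MDP with speed $h^2$ and action functional
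\[
S(\phi)=\frac12\int_0^1\big(\dot\phi_s-\nabla\bar\lambda(\bar Z_s)\phi_s\big)^\T q^{-1}(\bar Z_s)\big(\dot\phi_s-\nabla\bar\lambda(\bar Z_s)\phi_s\big)\,ds .
\]
\end{theorem}

\begin{remark}
In Regime 1, \cite{MS17} assumes that $j_1=\lim(\delta/\eps)/(\sqrt\eps h)$ is finite. When $\delta$ is a power of $\eps$, \eqref{E:scales} is the condition $j_1=0$ up to a logarithm. Theorem \ref{T:slowfast} does not cover $j_1>0$ or Regime 2. We also do not determine the critical exponent in Condition \ref{C:mix}; Theorems \ref{T:main} and \ref{T:counter} place it in $[1,4d]$.
\end{remark}

\section{Examples}

\subsection{Example 1}
Let $Y$ have generator $\frac1{2\rho}\nabla\cdot(A\nabla)$, with stationary ergodic coefficients that are smooth and bounded together with their derivatives. Assume that $\rho$ is bounded below and that $A$ is uniformly elliptic, but not necessarily symmetric. This includes Brownian motion in a bounded random potential, and in an incompressible flow with a bounded stream matrix.

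The rescaled resolvents converge almost surely in $L^2$ \cite{JKO94}, hence uniformly by the De Giorgi--Nash estimate. This gives Condition \ref{C:hom}; see also \cite{O83}. Theorem \ref{T:main} therefore holds under Condition \ref{C:mix}. For $X^\eps_s=\delta Y_{\eps s/\delta^2}$ it gives the MDP whenever $1\ll h\ll\sqrt\eps/\delta$. This range contains all moderate deviations in Regimes 1 and 2, and the large deviations in Regime 1. When $\rho=1$, Corollary \ref{C:rate}(ii) applies as well.

\subsection{Example 2}
Let $\Y_\omega$ be the infinite cluster of supercritical Bernoulli bond percolation on $\mathbb Z^d$, and let $Y$ be the simple random walk on it. Let $\F(U)$ be generated by the edges that meet $U$ and by $\Y_\omega\cap U$. The radius of a finite cluster has an exponential tail \cite[Section 8.4]{Gr99}, so $\alpha$ decays exponentially for $\Lambda=10$. Condition \ref{C:hom} is the invariance principle with arbitrary starting points of \cite[Appendix]{CCK15}. Hence the walk satisfies the quenched MDP at all scales.

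Our proof also covers discrete time; one only rounds the partition times in Section 5.1 to integers. Corollary \ref{C:rate}(i) thus gives the behavior at the origin of the rate function of \cite{M12,BMO18}.

\subsection{Example 3}
Theorem \ref{T:main} does not need an explicit invariant measure. It applies to uniformly elliptic diffusions without drift in media that satisfy Condition \ref{C:mix}. There, Condition \ref{C:hom} follows from \cite{PV82} and the Krylov--Safonov estimate. It also applies to the small isotropic perturbations of Brownian motion in $d\ge3$ of \cite{SZ06}. These have a finite range of dependence, and their rescaled semigroups converge locally uniformly almost surely \cite[Section 6]{SZ06}.

\subsection{Example 4}
For system \eqref{E:system}, the projection of Theorem \ref{T:slowfast} on $X^\eps$ gives the action functional of \cite{MS17} with $j_1=0$, where the invariant measure is replaced by $\rho\,d\p$. The case $N=d$ contains the Langevin equation
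\[
dX^\eps_t=-\Big[\frac\eps\delta\nabla Q\Big(\frac{X^\eps_t}\delta\Big)+\nabla V(X^\eps_t)\Big]dt+\sqrt{2\eps}\,dW_t
\]
with a random potential $Q$. Here $\rho=e^{-Q}/\E e^{-Q}$, $A=2\rho I$ and $\bar\lambda=-\frac12q\nabla V$.

\section{The bad set}

In Sections 4 and 5 we assume Conditions \ref{C:local}--\ref{C:mix}. They are preserved by linear changes of variables, with new constants and the same $\beta$, so we take $q=I$.

\subsection{Good and bad points}
Fix an integer $j\ge2$. For a process $\xi$ and an integer $K$, let $\tau=\inf\{s:|\xi_s-\xi_0|\ge K\}$, and consider the inequalities
\begin{gather}
Ee^{-\nu^2\tau/2}\le e^{-(1-1/j)\nu K}\quad\text{for all }\nu\in[\tfrac12,1],\label{E:G1}\\
P\Big(|\xi_K-\xi_0-w|<1,\ \sup_{s\le K}|\xi_s-\xi_0|<3jK\Big)\ge e^{-\frac{|w|^2}{2K}-\frac Kj}\quad\text{for all }|w|\le2jK.\label{E:G2}
\end{gather}
For a standard Brownian motion $W$, the left side of \eqref{E:G1} is the reciprocal of the mean of $e^{\nu Ku_1}$ over unit vectors $u$. It is therefore $e^{-\nu K+O(\log K)}$. The Cameron--Martin formula, symmetry and Jensen's inequality give
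\begin{equation}\label{E:CM}
P\Big(|W_K-w|<1,\ \sup_{s\le K}|W_s-sw/K|<K\Big)\ge cK^{-d/2}e^{-|w|^2/(2K)}
\end{equation}
for large $K$. We can thus fix $K=K(j)\ge j$ so that $W$ satisfies \eqref{E:G1} and \eqref{E:G2} with a factor $2$ to spare.

\begin{definition}
Let $L=2^k$ and $\xi_s=L^{-1}Y_{L^2s}$. A point $x\in L^{-1}\Y_\omega$ is good if \eqref{E:G1} and \eqref{E:G2} hold for $\xi$ started at $x$, and bad otherwise. The set of bad points is $\B_0=\B_0^k$.
\end{definition}

Put $R_0=10jK$. For large $k$, whether $x$ is bad depends only on the medium in $LB(x,R_0/2)$. The events below are projections of jointly measurable sets, so they are measurable by completeness. Almost surely,
\begin{equation}\label{E:eventually}
\text{for every }R,\qquad\B_0^k\cap B(0,R)=\emptyset\quad\text{for all large }k.
\end{equation}
Indeed, otherwise we could choose bad points along a subsequence for which the offending values of $\nu$ or $w$ converge. This would contradict Condition \ref{C:hom} and the portmanteau theorem.

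\subsection{Collapsing and avoiding the bad set}

\begin{proposition}\label{P:geometry}
Almost surely, for all $j\ge2$, $H\ge1$ and $\gamma\in(0,1)$, there are $k_0$ and $n_0$ such that the following hold for all $k\ge k_0$ and all $n\ge n_0$.
\begin{enumerate}[(i)]
\item There is a $(1+1/j)$-Lipschitz map $\Psi\colon\R^d\to\R^d$, with $|\Psi(x)-x|\le\gamma n$ for all $x$, that is constant on $B(x,K+2)$ for every bad $x\in B(0,Hn)$.
\item There is a set $F\ni0$ that meets every ball of radius $\gamma n$ and has the following property. Any $x,x'\in F$ are joined by a curve of length at most $(1+1/j)|x-x'|+\gamma n$ that stays at distance at least $2$ from $\B_0^k\cap B(0,Hn)$.
\end{enumerate}
\end{proposition}

No relation between $k$ and $n$ is imposed. This is why Theorem \ref{T:main} holds at all scales.

\begin{proof}
Fix $j$, and choose $s>1$ with $4ds<\beta$. For $m\ge0$ set
\[
\ell_m=\ell(m+1)^s,\qquad R_{m+1}=\ell_mR_m,\qquad r_m=8\Lambda R_m,\qquad\epsilon_m=r_m/R_{m+1}.
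\]
The constant $\ell\ge6$ is taken so large, depending on $j,d,s,\Lambda$, that $\sum_m\epsilon_m$ is as small as Steps 4 and 5 require. Note that $4\sum_{i<m}r_i<r_m$. Define decreasing sets by
\[
\B_{m+1}=\{x\in\B_m:\ 4\Lambda R_m\le|x-x'|\le R_{m+1}\text{ for some }x'\in\B_m\},
\]
and let $p_m=p_m^k=\sup_x\p(\B_m\cap B(x,R_m)\ne\emptyset)$. The event in this definition belongs to $\F(LB(x,3R_m))$.

\emph{Step 1: $\sum_kp_0^k<\infty$.} Fix $x_*$ with $|x_*|=2\Lambda R_0$, and let $G_k$ be the event that $\B_0^k$ meets $B(x_*,R_0+1)$. For large $k$, stationarity gives $p_0^k\le\p(G_k)$, and $G_k\in\F(B(2^kx_*,2^{k+1}R_0))$. Choose an integer $l$ with $2^l\ge\Lambda+1$. For large $k'\le k-l$, the event $G_{k'}$ belongs to $\F(B(0,2^{k+1}R_0))$. Applying Condition \ref{C:mix} repeatedly, we get
\[
\p\Big(\bigcap_{i\ge0}G_{k+il}^c\Big)\le\prod_{i\ge0}\big(1-\p(G_{k+il})\big)+C\sum_{i\ge k}i^{-\beta}.
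\]
By \eqref{E:eventually}, the left side tends to $1$ as $k\to\infty$. So the product is positive for all large $k$, and $\sum_i\p(G_{k+il})<\infty$. Now sum over $l$ consecutive values of $k$.

\emph{Step 2: higher levels.} Cover $B(x,2R_{m+1})$ by $C\ell_m^d$ balls of radius $R_m$. If $\B_{m+1}$ meets $B(x,R_{m+1})$, then $\B_m$ meets two of these balls whose centers are at least $3\Lambda R_m$ apart. Since $LR_m\ge2^{k+m}$,
\[
p_{m+1}\le C\ell_m^{2d}\big(p_m^2+(k+m)^{-\beta}\big).
\]
Thus $v_m=\ell_m^{2d}p_m$ satisfies $v_{m+1}\le Cv_m^2+C\ell_m^{4d}(k+m)^{-\beta}$. As $k\to\infty$, we have $v_0\to0$, and the last term tends to $0$ uniformly in $m$. By induction, $\sup_mv_m\to0$. For large $k$, the numbers $w_m=\ell_m^dp_m$ therefore satisfy
\[
w_{m+1}\le\tfrac12w_m+C\ell_m^{3d}(k+m)^{-\beta}.
\]
Since $\beta>4ds>3ds+2$, Step 1 shows that $w_m$ is summable over all $m$ and all large $k$. The probability that $\B_m$ meets $B(0,H'R_{m+1})$ is at most $C(H')w_m$. By the Borel--Cantelli lemma, almost surely, for every integer $H'\ge1$ and all large $k$,
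\begin{equation}\label{E:clear}
\B_m\cap B(0,H'R_{m+1})=\emptyset\qquad\text{for all }m\ge0 .
\end{equation}

\emph{Step 3: islands.} Take $H'\ge H/\gamma$, take $k$ for which \eqref{E:clear} holds, and let $n\ge R_1/\gamma$. Define $M\ge1$ by $R_M\le\gamma n<R_{M+1}$. Then $\B_M$ does not meet $B(0,Hn)$.

The distance between two points of $\B_m\setminus\B_{m+1}$ is either less than $4\Lambda R_m$ or more than $R_{m+1}$. Let $C_m$ be a maximal subset of $\B_m\setminus\B_{m+1}$ with mutual distances greater than $R_{m+1}$. Every point of $\B_m\setminus\B_{m+1}$ is then within $r_m/2$ of $C_m$. So for every bad $x\in B(0,Hn)$,
\begin{equation}\label{E:cover}
B(x,K+2)\subset B(c,r_m)\qquad\text{for some }m<M\text{ and }c\in C_m .
\end{equation}

\emph{Step 4: proof of (i).} The balls $B(c,R_{m+1}/2)$, $c\in C_m$, are disjoint. Let $\Psi_m$ be the identity outside them. Inside them, set
\[
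\Psi_m(c+\varrho u)=c+\frac{(\varrho-2r_m)^+}{1-4\epsilon_m}\,u,\qquad|u|=1,\quad0\le\varrho\le R_{m+1}/2 .
\]
This map is $(1-4\epsilon_m)^{-1}$-Lipschitz, moves points by at most $2r_m$, and sends $B(c,2r_m)$ to $c$.

Let $\Psi=\Psi_{M-1}\circ\dots\circ\Psi_0$. It is $(1+1/j)$-Lipschitz, and it moves points by at most $3r_{M-1}\le R_M\le\gamma n$. The map $\Psi_{m-1}\circ\dots\circ\Psi_0$ moves points by less than $r_m$, so it sends $B(c,r_m)$ into $B(c,2r_m)$. Hence $\Psi$ is constant on $B(c,r_m)$ for $c\in C_m$, and (i) follows from \eqref{E:cover}.

\emph{Step 5: proof of (ii).} For $m<M$, call the closed balls of radius $2r_m$ centered in $C_m$ the obstacles of level $m$. Let $F$ be the complement of all the obstacles. By \eqref{E:clear}, $0\in F$. The obstacles cover at most a fraction $C\sum_m\epsilon_m^d<1$ of the volume of any ball of radius $R_M$. So $F$ meets every such ball.

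Start from the segment joining $x,x'\in F$, and modify it for $m=M-1,\dots,0$ in turn. A curve of length $\lambda$ meets at most $1+2\lambda/R_{m+1}$ obstacles of level $m$. Going along the curve, replace the part between the first entrance into such an obstacle and the last exit from it by a shortest arc on its boundary. This is possible because $d\ge2$. The new curve avoids the interiors of the obstacles of level $m$, lies within $4r_m$ of the old curve, and has length at most $(1+4\pi\epsilon_m)\lambda+2\pi r_m$.

Since $4\sum_{i<m}r_i<r_m$, the final curve avoids all the balls $B(c,r_m)$ in \eqref{E:cover}. Its length is at most
\[
(1+1/j)\big(|x-x'|+3\pi r_{M-1}\big)\le(1+1/j)|x-x'|+R_M .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:main}}

Fix $\omega$ for which Proposition \ref{P:geometry} holds, and drop it from the notation. Given $\sqrt t\ll r\ll t$, choose $L=2^k$ so that $\nu=rL/t\in(\frac12,1]$, and put
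\begin{equation}\label{E:units}
n=r/L,\qquad T=t/L^2,\qquad\text{so that}\qquad\nu n=\nu^2T=r^2/t .
\end{equation}
Both $k$ and $n$ tend to infinity. In particular, the jumps of $\xi_s=L^{-1}Y_{L^2s}$ are eventually smaller than $1$.

\subsection{Proof of the upper bound}

\begin{lemma}\label{L:exit}
For every $H\ge1$, in the limit $\sqrt t\ll r\ll t$,
\[
\limsup\frac t{r^2}\log\sup_{y\in\Y,\ |y|\le Hr}P_y\Big(\sup_{s\le t}|Y_s-y|\ge r\Big)\le-\frac12 .
\]
\end{lemma}

\begin{proof}
Fix $j$, and take $\Psi$ from Proposition \ref{P:geometry}, applied with $H+1$ and $\gamma=1/j$. Let $\sigma_0=0$ and $\sigma_{i+1}=\inf\{s>\sigma_i:|\xi_s-\xi_{\sigma_i}|\ge K\}$. Let $i_*$ be the first $i$ with $\sigma_i<\infty$ and $|\xi_{\sigma_i}-\xi_0|\ge n-K$. Define
\[
M_i=\exp\Big\{\vartheta|\Psi(\xi_{\sigma_i})-\Psi(\xi_0)|-\frac{\nu^2}2\sigma_i\Big\},\qquad\vartheta=\nu\,\frac{(1-1/j)K}{(1+1/j)(K+1)},
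\]
with $M_i=0$ if $\sigma_i=\infty$.

We claim that $M_{i\wedge i_*}$ is a supermartingale. Let $i<i_*$ and $\sigma_i<\infty$. Then $\xi_{\sigma_i}\in B(0,(H+1)n)$, and the next step has size at most $K+1$. If $\xi_{\sigma_i}$ is bad, this step does not change $\Psi$, so $M_{i+1}\le M_i$. If $\xi_{\sigma_i}$ is good, the first term in the exponent grows by at most $(1-1/j)\nu K$. By \eqref{E:G1} and the strong Markov property, the second term compensates for this in conditional expectation.

If $\sup_{s\le T}|\xi_s-\xi_0|\ge n$, then $i_*<\infty$, $\sigma_{i_*}\le T$, and $|\Psi(\xi_{\sigma_{i_*}})-\Psi(\xi_0)|\ge n-K-2n/j$. By optional stopping, this event has probability at most
\[
\exp\{\nu^2T/2-\vartheta(n-K-2n/j)\}.
\]
Use \eqref{E:units}, pass to the limit, and then let $j\to\infty$.
\end{proof}

Fix an integer $N$, and let $O_i$ be the supremum of $|\eta_s-\eta_{(i-1)/N}|$ over $s\in[\frac{i-1}N,\frac iN]$. Lemma \ref{L:exit} gives $P(\|\eta\|>H)\le\exp\{-h^2(H^2/2-o(1))\}$. Together with the Markov property, it also gives, for all $o_1,\dots,o_N\ge0$,
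\[
P\big(\|\eta\|\le H,\ O_i\ge o_i\text{ for all }i\big)\le\exp\Big\{-h^2\Big(\frac N2\sum_io_i^2-o(1)\Big)\Big\}.
\]
Round the $O_i$ down to a fine grid in $[0,2H]$, and then let $H\to\infty$. For every $a>0$ we obtain
\[
\limsup h^{-2}\log P\Big(\frac N2\sum_iO_i^2\ge a\Big)\le-a .
\]
Outside this event, the polygonal interpolation $\eta^N$ of $\eta$ at the times $i/N$ satisfies $S(\eta^N)\le a$ and $\|\eta-\eta^N\|\le2\sqrt{2a/N}$. A closed set on which $\inf S>a$ has positive distance from the compact set $\{S\le a\}$. Taking $N$ large proves the upper bound.

\subsection{Proof of the lower bound}
By density, it is enough to show that
\[
\liminf h^{-2}\log P(\|\eta-\phi\|<\varrho)\ge-S(\phi)
\]
for every $\varrho>0$ and every Lipschitz $\phi$ with $\phi_0=0$. Let $V$ be the Lipschitz constant, and fix an integer $N>(2V+2)/\varrho$. The slopes $v_i=N(\phi_{i/N}-\phi_{(i-1)/N})$ satisfy $\frac1{2N}\sum_i|v_i|^2\le S(\phi)$. Put
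\[
u_i=(1+1/j)(|v_i|+2/j)+1/j,
\]
where $j$ is so large that $u_i\le V+1\le j$.

Use \eqref{E:units} with $r=h\sqrt t$, and Proposition \ref{P:geometry}(ii) with $H=V+2$ and $\gamma=1/(jN)$. Let $x_0=0$, and choose $x_i\in F$ within $\gamma n$ of $n\phi_{i/N}$. The curve from $x_{i-1}$ to $x_i$ has length at most $u_in/N$. All these curves stay within $(V+1)n$ of the origin, so no bad point lies within distance $1$ of them.

Cut each curve into $m=\lceil T/(NK)\rceil$ arcs of equal length. On the $i$th curve this length is at most $\nu u_iK$. Let $z_0=0,z_1,\dots,z_{Nm}$ be the successive endpoints, and let $\mathcal E$ be the event that
\[
|\xi_{lK}-z_l|<1\quad\text{and}\quad\sup_{s\le K}|\xi_{(l-1)K+s}-\xi_{(l-1)K}|<3jK\qquad\text{for }l=1,\dots,Nm .
\]
Eventually $|\xi_0|<1$. If the first $l-1$ requirements hold, then $\xi_{(l-1)K}$ is good. Moreover, on the $i$th curve, $w=z_l-\xi_{(l-1)K}$ satisfies $|w|\le\nu u_iK+1\le2jK$. By \eqref{E:G2} and the Markov property,
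\[
\log P(\mathcal E)\ge-mK\sum_{i=1}^N\Big[\frac{(\nu u_i+1/K)^2}2+\frac1j\Big].
\]
Since $mK\sim T/N$, $\nu^2T=h^2$ and $\nu>\frac12$, it follows that
\[
\liminf h^{-2}\log P(\mathcal E)\ge-\frac1N\sum_{i=1}^N\Big[\frac{(u_i+2/K)^2}2+\frac4j\Big].
\]
On $\mathcal E$, for $s\in[(i-1)mK,imK]$, we have $|\xi_s/n-\phi_{(i-1)/N}|\le\gamma+(V+1)/N+o(1)$. These intervals cover $[0,T]$, so $\|\eta-\phi\|\le(2V+2)/N+o(1)<\varrho$. Letting $j\to\infty$ completes the proof of Theorem \ref{T:main}. \qed

\subsection{Proof of Corollary \ref{C:rate}}
Return to general $q$, and write $I_0(v)=\frac12v^\T q^{-1}v$.

(i) Let $Q$ be an open or closed ball. Theorem \ref{T:main} with $h=u\sqrt t$ gives
\[
(u^2t)^{-1}\log P(Y_t/t\in uQ)\to-\inf_QI_0\qquad\text{as }u\to0,\ u^2t\to\infty .
\]
We may let $t\to\infty$ first. For $I_u(v)=u^{-2}I(uv)$, this yields
\[
\limsup_{u\to0}\inf_{\bar Q}I_u\le\inf_QI_0\le\liminf_{u\to0}\inf_{Q^\circ}I_u .
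\]
Thus $I_u$ epi-converges to $I_0$. Convex functions that epi-converge to a finite function converge locally uniformly \cite[Theorem 7.17]{RW98}. This proves (i).

(ii) Put $h=|x|/\sqrt t$, and pass to a subsequence along which $x/|x|\to e$. Use the Chapman--Kolmogorov equation at time $(1-\gamma)t$ and \eqref{E:aronson}. Up to factors that depend only on $\gamma$ and $C$, the quantity $t^{d/2}p_t(0,x)$ lies between the two expectations
\[
E_0\exp\big\{-C^{\pm1}h^2\,\big|\eta_{1-\gamma}-x/|x|\big|^2/\gamma\big\}.
\]
By Varadhan's lemma, their exponential rates are $-\inf_v[I_0(v)/(1-\gamma)+C^{\pm1}|v-e|^2/\gamma]$. Both tend to $-I_0(e)$ as $\gamma\to0$. \qed

\section{Proof of Theorem \ref{T:counter}}

\subsection{The medium}
For $j\ge j_0$, let $\mathcal N_j$ be independent Poisson processes on $\R^d$ with intensities $j^{-\beta}2^{-jd}$. To $x\in\mathcal N_j$ attach the \emph{axis} $[x,x+2^je_1]$, and the \emph{stick} of points within $w_j=2^j/j^2$ of the axis. Let $\mathcal U$ be the union of all the sticks. Set $a=1+\varphi*1_{\mathcal U}$, where $\varphi$ is a smooth probability density supported in the unit ball. The $\sigma$-fields $\F(U)$ are those generated by $a$.

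For large $j_0$ we have $\p(0\in\mathcal U)\le C\sum_{j\ge j_0}j^{-\beta-2(d-1)}\le\frac12$, so $\E a\le\frac32$.

Let $R\ge2$ and $|x-x'|\ge4R$. A stick that meets both $B(x,R+1)$ and $B(x',R+1)$ has $2^j\ge R/3$. The mean number of such sticks is at most
\[
C\sum_{j\ge j_0:\,2^j\ge R/3}j^{-\beta}\big(j^{-2}+R2^{-j}\big)^{d-1}\le C(\log R)^{-\beta}.
\]
After these sticks are deleted, the restrictions of $a$ to $B(x,R)$ and $B(x',R)$ are independent. Hence $\alpha(R)\le C(\log R)^{-\beta}$ with $\Lambda=4$, and in particular $a$ is ergodic. Conditions \ref{C:local} and \ref{C:hom} hold by Example 1. The variational formula for $q$ gives $q\le(\E a)I\le\frac32I$.

\subsection{A nearly straight route along the sticks}
Fix rational numbers $\vartheta\in(0,1)$ and $\gamma\in(0,\frac1{20})$. Given $k$, call a stick \emph{useful} if $\vartheta k\le j\le k$ and its axis is within $\gamma2^j$ of the line $\R e_1$. Its \emph{shadow} is the projection of its axis on that line. For large $k$, a given point of the line lies in no such shadow with probability
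\[
\exp\Big\{-c\gamma^{d-1}\sum_{\vartheta k\le j\le k}j^{-\beta}\Big\}\le\exp\{-c'k^{1-\beta}\}.
\]
This is summable in $k$. By Markov's inequality and the Borel--Cantelli lemma, almost surely the uncovered part of $[0,2^{k+2}]$ has length at most $\gamma2^k$ for all large $k$.

Let $r=h\sqrt t$ and $2^k\le r<2^{k+1}$. Take a minimal family of shadows that covers the covered part of $[0,(1+\gamma)r]$. They lie in $[-r,3r]$, and no point belongs to three of them. So their total length is at most $8r$.

Split the covered part into intervals, one in each chosen shadow. Travel along the line from $0$ to $(1+\gamma)re_1$. At the start of each interval, move perpendicularly to the corresponding axis, follow it, and return to the line at the end of the interval. The perpendicular moves have total length at most $16\gamma r$. The resulting curve has length between $r$ and $(1+17\gamma)r$, and its part outside the useful axes has length at most $17\gamma r$.

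\subsection{Following the route}
Put $L=t/r$ and $\xi_s=L^{-1}Y_{L^2s}$, so that $t/L^2=r/L=h^2$. Since $\liminf\log h/\log t>0$, eventually $L\le r^{\vartheta'}$ for some $\vartheta'<1$. Choose $\vartheta>\vartheta'$. Then $w_j/L\to\infty$ uniformly over the useful sticks.

Fix a large $K$, and put $m=\lfloor h^2/K\rfloor$ and $K'=h^2/m$, so that $K'\to K$. Shrink the curve by the factor $L$ and cut it into $m$ arcs of equal length. This length lies between $K'$ and $(1+17\gamma)K'$, so at most $17\gamma m$ arcs miss the useful axes. Require $\xi_{lK'}$ to be within distance $1$ of the end of the $l$th arc, for $l=1,\dots,m$. For large $h$, this implies $Y_t\cdot e_1\ge r$.

The bounds \eqref{E:aronson} hold for $\xi$ with a constant that depends only on $d$, by Theorem \ref{T:reg}(i). So each requirement has conditional probability at least $e^{-CK}$ given the previous ones. If the arc meets a useful axis, then $a(L\,\cdot)=2$ on its $10K$-neighborhood, where $\xi$ moves as $\sqrt2W$. As in \eqref{E:CM}, the conditional probability is then at least
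\[
cK^{-d/2}\exp\big\{-\big((1+17\gamma)K'+1\big)^2/(4K')\big\}.
\]
Multiplying these bounds gives
\[
\liminf h^{-2}\log P_0^\omega(Y_t\cdot e_1\ge r)\ge-\frac{(1+17\gamma+1/K)^2}4-C\gamma-\frac{C\log K}K .
\]
Let $K\to\infty$ and then $\gamma\to0$. \qed

\section{Proof of Theorem \ref{T:slowfast}}

Write $\theta=\sqrt\eps h$, $L=\eps/\delta$, $\varrho=|\log\delta|$ and $\mathfrak e=(\eps+L^{-1})\varrho^4$. By \eqref{E:scales}, $\mathfrak e=o(\theta)$. Fix $\omega$ for which Lemma \ref{L:correctors} holds.

\subsection{One time step}
Start \eqref{E:Z} at $z$, and let $\xi_s=(Z^\eps_{\eps s}-z)/\eps$. By Condition \ref{C:slow}(iii), the generator of $\xi$ is
\[
\G=\frac1{2\rho}\nabla\cdot(A\nabla)+(\mathsf c+O(\eps))\cdot\nabla,
\]
where the coefficients at $x\in\R^N$ are evaluated at $(z+\eps x,\Pi z/\delta+L\Pi x)$. Theorem \ref{T:reg} applies to $\G$ with constants that do not depend on $z$, $\eps$ or $\delta$.

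\begin{lemma}\label{L:step}
Let $\Delta=\xi_1-\bar\lambda(z)$. As $\eps\downarrow0$, uniformly for $z$ and $p$ in bounded sets,
\[
\log Ee^{\theta p\cdot\Delta}=\theta^2\big(\tfrac12p^\T q(z)p+o(1)\big).
\]
\end{lemma}

\begin{proof}
Let $\bar\G_z=\frac12q(z):\nabla\nabla+\bar\lambda(z)\cdot\nabla$. Let $u$ be a monomial of degree one or two, multiplied by a smooth cutoff that equals $1$ on $B(0,\varrho)$ and vanishes outside $B(0,2\varrho)$. Its derivatives of orders one to three are $O(\varrho)$.

Apply Lemma \ref{L:correctors} with $r\asymp\delta^{-2}$, and choose a grid point $z_*$ with $|z-z_*|\le\eps$. We take $\chi_k$, $U_k$, $\zeta_G$ and all starred coefficients at $(z_*,\Pi z/\delta+L\Pi x)$. On the support of $u$, the fields $\chi_k$, $U_k$, $\zeta_G$ are $O(\varrho^2)$, and starred and unstarred coefficients differ by $O(\eps\varrho)$. Write $\equiv$ for equality up to a term $F_0+\nabla\cdot F_1$, where $F_0,F_1$ are smooth, compactly supported and $O(\mathfrak e)$.

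Summing over repeated indices, set $w=u+L^{-1}\chi_k\partial_ku$. Then $\nabla w=U_k\partial_ku+L^{-1}\chi_k\nabla\partial_ku$. Since $A_*U_k$ is divergence free,
\[
\rho\G w\equiv\tfrac12\nabla\cdot(A_*U_k\partial_ku)+\rho_*\mathsf c_*\cdot U_k\,\partial_ku=\tfrac12(A_*U_k)_i\,\partial_i\partial_ku+\rho_*\mathsf c_*\cdot U_k\,\partial_ku .
\]
Let $G$ be one of the fields in Lemma \ref{L:correctors}, and let $\psi$ be a first or second derivative of $u$. Then
\[
(G-\E G)\psi=\nabla\cdot(L^{-1}\psi\,\Pi^\T\zeta_G)-L^{-1}\nabla\psi\cdot\Pi^\T\zeta_G\equiv0 .
\]
By \eqref{E:coeffs} and $\E\rho=1$, it follows that $\rho\G w\equiv\bar\G_{z_*}u\equiv\rho_*\bar\G_{z_*}u\equiv\rho\,\bar\G_zu$.

We also have $\|w-u\|=O(\mathfrak e)$. It\^o's formula for $w$ and Theorem \ref{T:reg}(ii) now give
\[
Eu(\xi_s)=E\int_0^s\bar\G_zu(\xi_{s'})\,ds'+O(\mathfrak e),\qquad s\le1 .
\]
By Theorem \ref{T:reg}(i), removing the cutoff costs $O(e^{-\varrho^2/C})=O(\mathfrak e)$. Linear monomials give $E\xi_s=s\bar\lambda(z)+O(\mathfrak e)$. Quadratic ones then give $E\xi_1\xi_1^\T=q(z)+\bar\lambda\bar\lambda^\T(z)+O(\mathfrak e)$. Thus $E\Delta=o(\theta)$ and $E\Delta\Delta^\T=q(z)+o(1)$. Expand the exponential to second order. The remainder is $O(\theta^3)$ by Theorem \ref{T:reg}(i).
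\end{proof}

\subsection{From one step to paths}
We work on $[0,2]$, put $t_k=k\eps$, and drop the superscript $\eps$. Let $k_*$ be the first $k$ with $|Z_{t_k}-\bar Z_{t_k}|>\sqrt\theta$. For $k<k_*$, set
\[
\Delta_k=(Z_{t_{k+1}}-Z_{t_k})/\eps-\bar\lambda(Z_{t_k}).
\]
For $k\ge k_*$, let $\Delta_k$ be a centered Gaussian vector with covariance $q(\bar Z_{t_k})$, independent of the past. By Lemma \ref{L:step},
\[
\log E[e^{\theta p\cdot\Delta_k}\mid\text{past}]=\eps h^2\big(\tfrac12p^\T q(\bar Z_{t_k})p+o(1)\big),
\]
uniformly in $k$, in the past, and in bounded $p$.

Let $M$ be the polygonal path with $M_{t_k}=(\eps/\theta)\sum_{i<k}\Delta_i$. Since $h^2\eps/\theta=\theta$, every step function $p$ satisfies
\[
h^{-2}\log E\exp\Big\{h^2\int p_s\cdot dM_s\Big\}\to\frac12\int p_s^\T q(\bar Z_s)p_s\,ds .
\]
The maximal inequality for the corresponding exponential supermartingales gives, for all $s$ and all $\gamma,l>0$,
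\[
\limsup h^{-2}\log P\Big(\sup_{s\le s'\le s+l}|M_{s'}-M_s|>\gamma\Big)\le-\frac{\gamma^2}{Cl}.
\]
So $M$ is exponentially tight. By the G\"artner--Ellis and Dawson--G\"artner theorems \cite{DZ98}, it satisfies the MDP with action $\frac12\int\dot m_s^\T q^{-1}(\bar Z_s)\dot m_s\,ds$.

For $k\le k_*$ we have
\[
\eta_{t_k}=M_{t_k}+\frac\eps\theta\sum_{i<k}\big(\bar\lambda(Z_{t_i})-\bar\lambda(\bar Z_{t_i})\big)+O(\eps/\theta).
\]
On $\{\|M\|\le H\}$, Gronwall's lemma gives $|\eta_{t_k}|\le C(H+1)$ for these $k$. For small $\eps$, the index $k_*$ is therefore never reached, and Taylor's formula gives
\[
\eta_{t_k}=M_{t_k}+\eps\sum_{i<k}\nabla\bar\lambda(\bar Z_{t_i})\eta_{t_i}+o(1).
\]
By Theorem \ref{T:reg}(i), the probability that $\eta$ oscillates by more than $\gamma$ on some interval $[t_k,t_{k+1}]$ is at most $C\eps^{-1}\exp\{-\gamma^2h^2/(C\eps)\}$. This is negligible at speed $h^2$.

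Since $H$ and $\gamma$ are arbitrary, another use of Gronwall's lemma shows that $\eta$ is exponentially equivalent on $[0,1]$ to the solution $\phi$ of $\phi_s=M_s+\int_0^s\nabla\bar\lambda(\bar Z_{s'})\phi_{s'}\,ds'$. The map $M\mapsto\phi$ is continuous, so the contraction principle finishes the proof. \qed

\appendix
\section{Regularity results}

\begin{theorem}\label{T:reg}
Let $\xi$ be the diffusion started at $0$ with generator $\G=\frac1{2\rho}\nabla\cdot(A\nabla)+\mathsf c\cdot\nabla$, whose coefficients are smooth with bounded derivatives. The following hold with a constant $C$ that depends only on the dimension, the ellipticity constant of $A$, and the suprema of $\rho$, $1/\rho$, $|A|$ and $|\mathsf c|$.
\begin{enumerate}[(i)]
\item $P(\sup_{s\le1}|\xi_s|>r)\le Ce^{-r^2/C}$. If $\rho=1$ and $\mathsf c=0$, then \eqref{E:aronson} holds.
\item For smooth compactly supported $F_0,F_1$ and $s\le1$,
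\[
\Big|E\int_0^s\big(\rho^{-1}(F_0+\nabla\cdot F_1)\big)(\xi_{s'})\,ds'\Big|\le C(\|F_0\|+\|F_1\|).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The heat kernel of $\rho\G$ obeys Aronson's two-sided Gaussian bounds on bounded time intervals \cite{A68}. When $\mathsf c=0$, they extend to all times by scaling. The strong Markov property turns the upper bound into a bound on the running supremum. Finally, $\xi$ is a time change of the diffusion generated by $\rho\G$, at a bounded rate.

(ii) Let $v$ be the bounded solution of $\mu v-\G v=\rho^{-1}(F_0+\nabla\cdot F_1)$. Multiply by $\rho ve^{-|x-x_0|}$ and integrate by parts. If $\mu$ is a large enough constant, this gives
\[
\int v^2e^{-|x-x_0|}\,dx\le C(\|F_0\|+\|F_1\|)^2\qquad\text{for all }x_0 .
\]
Local boundedness \cite[Theorem 8.17]{GT01} yields $\|v\|\le C(\|F_0\|+\|F_1\|)$. By It\^o's formula, the expectation in (ii) equals $v(0)-Ev(\xi_s)+\mu E\int_0^sv(\xi_{s'})\,ds'$.
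\end{proof}

The next result is \cite[Corollary 2]{GO15}. As stated in Section 2.1 of that paper, non-symmetric systems are allowed.

\begin{theorem}\label{T:GO}
Consider a uniformly elliptic system in divergence form on $\R^d$, $d\ge2$, whose coefficients are stationary and have a finite range of dependence. Let $\Phi$ be the corrector in a unit direction, and let $\mathsf q$ be its flux. There is a tensor field $\mathsf s$ with $\nabla\cdot\mathsf s=\mathsf q-\E\mathsf q$ such that, for a suitable choice of additive constants,
\[
\E\exp\bigg\{\frac{\|(\Phi,\mathsf s)\|_{L^2(B(y,1))}}{C\log^{1/2}(2+|y|)}\bigg\}\le e\qquad\text{for all }y .
\]
The constant depends only on the dimensions, the ellipticity bounds and the range.
\end{theorem}

\begin{lemma}\label{L:correctors}
Assume Condition \ref{C:slow}. Almost surely, for every $H$, all large dyadic $r$ and all $z\in r^{-1}\mathbb Z^N\cap B(0,H)$, the following holds. Each of the fields $G=\rho$, $(AU_k)_i$, $\rho\,\mathsf c\cdot U_k$ can be written as $G=\E G+\nabla_y\cdot\zeta_G$ with $\zeta_G$ smooth, and
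\[
|\chi_k|+|\nabla_y\chi_k|+|\zeta_G|\le C(\log r)^2\qquad\text{for }|y|\le r .
\]
\end{lemma}

\begin{proof}
Fix $z$. The function $\chi=\chi_k$ solves $\nabla\cdot(\mathsf a\nabla\chi+\mathsf f)=0$ in $\R^d$, where $\mathsf a=\Pi A\Pi^\T$ and $\mathsf f=\Pi Ae_k$. Each $G$ has the form $G_0+G_1\cdot\nabla\chi$, where $G_0,G_1$ are bounded local functions of the coefficients. Consider the system for $(u_1,u_2,u_3)$ with the three fluxes
\[
\nabla u_1+\kappa\big(G_1\cdot\nabla u_2+\kappa G_0\partial_1u_3\big)e_1,\qquad\mathsf a\nabla u_2+\kappa\,\mathsf f\,\partial_1u_3,\qquad\nabla u_3 .
\]
It is uniformly elliptic for a small constant $\kappa>0$. Its corrector for the affine function $(0,0,y_1)$ has the form $(\Phi_1,\kappa\chi,0)$, and the first flux is $\nabla\Phi_1+\kappa^2Ge_1$. Let $\mathsf s$ be the potential of this flux from Theorem \ref{T:GO}. Taking first components,
\[
G-\E G=\nabla\cdot\zeta',\qquad\zeta'=\kappa^{-2}\big((\mathsf s_{1l})_{l\le d}-\Phi_1e_1\big).
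\]
For $|y|\le2r$, the $L^2(B(y,1))$ norm of $(\chi,\zeta')$ exceeds $(\log r)^2$ with probability at most $C\exp\{-(\log r)^{3/2}/C\}$. Take a union bound over $O(r^{N+d})$ pairs $(z,y)$, and apply the Borel--Cantelli lemma. Almost surely, all these norms are at most $C(\log r)^2$ for large dyadic $r$. Interior Schauder estimates then bound $\chi$, $\nabla\chi$ and $G$ pointwise.

Finally, let $\varphi$ be a radial mollifier. Let $\mathsf k$ be the radial vector field whose divergence is the Dirac mass at $0$ minus $\varphi$. It is integrable and has compact support. Then $\zeta_G=\varphi*\zeta'+\mathsf k*(G-\E G)$ has the required properties.
\end{proof}

\end{document}
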